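\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\TAff}{TAff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Affine bending laminations from concave envelopes}
\author{Claude}
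\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bobb and Farre showed that the coaffine deformations of a Hitchin representation $\pi_1S\to\SL(3,\R)$ are parameterized by the affine measured laminations along which their convex cores are bent, so that these laminations form, up to scale, a sphere of dimension $6g-7$.
We give a short proof, which also covers the general coaffine group.
It rests on a fact about strictly convex plane domains: the concave envelope of a continuous function on the boundary is, in exactly one way, a superposition of creases along disjoint chords.
The flat connection that makes the bending measure affine is given by an explicit integral.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the classification, due to Bobb and Farre \cite{BF}, of convex cocompact coaffine surface groups by their bending data.

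Let $S$ be a closed oriented surface of genus $g\ge2$, let $\Gamma=\pi_1S$, and let $V=\R^3$.
A \emph{coaffine representation} with linear part $L:\Gamma\to\GL(V)$ is an action on $V\oplus\R$ of the form
\begin{equation}\label{eqn: eta}
\eta_Z(\gamma)(v,t)=\big(L(\gamma)v,\ t+Z(\gamma)v\big),\qquad Z(\gamma)\in V^*.
\end{equation}
It is called \emph{semi-simple} if it has an invariant hyperplane.
The \emph{cotranslations} $(v,t)\mapsto(v,t+\alpha(v))$, $\alpha\in V^*$, form a group $\TAff^*(3,\R)$, which acts on these representations by conjugation.

Throughout, $\rho:\Gamma\to\SL(3,\R)$ is Hitchin, $\Lambda(\gamma)$ is the logarithm of the top eigenvalue of $\rho(\gamma)$, and
\begin{equation}\label{eqn: L}
L=e^{-\varphi}\rho,\qquad\text{where }\varphi\in H^1(S,\R)\text{ satisfies }\ \theta:=\sup_{\gamma\ne1}\frac{\varphi(\gamma)}{\Lambda(\gamma)}<1.
\end{equation}
These are the linear parts of the convex cocompact coaffine representations \cite[\S1.5]{BF}; see also \cite{BF2}.
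The special coaffine case is $\varphi=0$.

\subsection{Main results}

The top of the convex hull of the limit set of $\eta_Z$ in $\RP^3$ is bent along a geodesic lamination.
Two support planes differ by a linear form, so the bending is measured in the line bundle whose fiber over a leaf consists of the forms vanishing on that leaf.
Over a lamination this bundle has a flat connection, the \emph{slithering connection}.
An \emph{affine measured lamination} is locally the product of a transverse measure and a flat section.
The nonzero ones form the space $\ML^L(S)$, whose definition and weak-$*$ topology are recalled in \S\ref{sec: affine}.

\begin{maintheorem}[Bobb--Farre]
Let $L$ be as in \eqref{eqn: L}.
If $\eta$ is a non-semi-simple coaffine representation with linear part $L$, then the top of its convex hull is bent according to an affine measured lamination $\beta_+(\eta)$.
The map
\[
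\beta_+:\{\eta\text{ non-semi-simple with linear part }L\}/\TAff^*(3,\R)\longrightarrow\ML^L(S)
\]
is a homeomorphism, and $\beta_+(\eta_{cZ})=c\,\beta_+(\eta_Z)$ for $c>0$.
Hence $\PML^L(S)=\ML^L(S)/\R_{>0}$ is a sphere of dimension $6g-7$.
\end{maintheorem}

For $\varphi=0$ this is Main Theorem 3 of \cite{BF}, which is the precise form of their Main Theorem 1, together with the first assertion of their Main Theorem 2.
For general $\varphi$ it is their Main Theorem 4.
The two consequences listed in their Main Theorem 2 are recovered in Remark \ref{rmk: AIET}.

The idea is to forget the group while constructing the bending measure.
The limit set is the graph of a continuous function on the boundary of a convex domain $\Omega$.
Over finitely many boundary points, the top of the convex hull is polyhedral, and it is the graph of
\[
(\text{affine function})-\tfrac12\textstyle\sum_j c_j\,\dist(\,\cdot\,,\ell_j)
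\]
for some lines $\ell_j$ that do not meet in $\Omega$.
In the limit the sum becomes an integral against a measure on the space of chords.
Second derivatives along segments show that this measure is unique, and uniqueness makes it both $\Gamma$-invariant and continuous in $Z$.

\subsection{Context}

The proof in \cite{BF}, the only earlier one we know, obtains the limit set from the stability of Anosov representations.
It builds the bending measure from Riemann sums, controlled by H\"older estimates and the geometry of thin train tracks, and gets compactness by passing to quasi-invariant measures for the geodesic flow and disintegrating them.
It then uses the slithering map of Bonahon--Dreyer \cite{BD} and the continuity of that map in the lamination, whose proof is omitted there.
We need none of these steps.
We use \cite{BD} and the Birman--Series theorem \cite{BS} only in Lemma \ref{lem: same}, to check that our connection is the one in \cite{BF}.

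Several of our ideas come from earlier work.
For Fuchsian $L$ the theorem is due to Mess \cite{Mess}.
The description of that case by equivariant convex functions, including their construction by integrating over leaves, can be found in Barbot--Fillastre \cite{BaF}.
For $\varphi=0$, the continuous boundary function of \S\ref{sec: hull} appears in Nie--Seppi \cite{NS}.
Ablondi \cite{Abl} treats divisible cones in all dimensions and suggests approaching \cite{BF} through convex geometry.
Approximation from finitely many boundary points is how Gardiner--Hu--Lakic \cite{GHL} prove Thurston's earthquake theorem.
For the round disk, Theorem \ref{thm: envelope} is closely related to the infinitesimal earthquake theorem, which Diaf \cite{Diaf} proves with convex hulls.
Affine laminations were studied by Hatcher--Oertel \cite{HO}, and the discovery that slithering makes coaffine bending affine belongs to \cite{BF}.

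\subsection{Outline of the paper}

Section \ref{sec: prelim} fixes notation and lists the background we use.
Section \ref{sec: hull} describes the top of the convex hull as a concave envelope.
Section \ref{sec: envelope}, which involves no group, constructs the bending measure of an envelope.
Section \ref{sec: cocycles} identifies cohomology classes with invariant measures.
Section \ref{sec: flat} constructs the flat connection, and Section \ref{sec: affine} rewrites invariant measures as affine laminations.

\section{Preliminaries}\label{sec: prelim}

\subsection{Convex projective surfaces}

We use the following standard facts \cite{Gol,CG,Ben,Lab}.
The representation $\rho$ is irreducible and preserves an open properly convex cone $C\subset V$.
The action of $\Gamma$ on $\Omega=\mathbb PC$ is free and properly discontinuous, with quotient $S$.
The boundary $\partial\Omega$ is strictly convex and $C^1$, and it is equivariantly bi-H\"older homeomorphic to the circle at infinity of a hyperbolic metric on $S$.
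For $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ are positive and distinct, and the attracting fixed points of these elements form a dense subset of $\partial\Omega$.

We identify $\Omega$ with a bounded section $C\cap\A$ by an affine plane $\A$, with the Euclidean metric induced from $V$.
\emph{Functions on $\Omega$ or $\partial\Omega$ are always extended to the corresponding cone so as to be homogeneous of degree one.}
Thus affine functions on $\Omega$ are the same as elements of $V^*$.
We write $\gamma v$ for $L(\gamma)v$.

\subsection{Cocycles}\label{subsec: cocycles}

Formula \eqref{eqn: eta} defines a representation exactly when $Z$ is a \emph{cocycle}: $Z(\gamma\delta)=Z(\gamma)\circ\delta+Z(\delta)$.
A function $u$ is \emph{$Z$-equivariant} if its graph is $\eta_Z$-invariant, that is, if
\[
u\circ\gamma-u=Z(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\]
Conjugation by a cotranslation adds to $Z$ the \emph{coboundary} $\gamma\mapsto\alpha\circ\gamma-\alpha$.
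Since $L$ is irreducible, an invariant hyperplane must be the graph of a linear form, so $\eta_Z$ is semi-simple exactly when $Z$ is a coboundary.
The domain of $\beta_+$ is therefore $H\setminus\{0\}$, where $H\cong H^1(\Gamma,V^*)$ is the space of cocycles modulo coboundaries.
Irreducibility and Poincar\'e duality give $H^0(\Gamma,V^*)=H^2(\Gamma,V^*)=0$, so the Euler characteristic gives $\dim H=3(2g-2)=6g-6$.

\subsection{Chords and laminations}\label{subsec: chords}

A \emph{chord} is a nonempty intersection of $\Omega$ with a line.
Chords form an open subset $\cG$ of $\mathbb PV^*$.
Two chords \emph{cross} if they are distinct and intersect; this is an open condition.
For $A\subset\Omega$, let $\cG_A$ be the set of chords meeting $A$. It is compact when $A$ is.

Let $d_\ell$ be the Euclidean distance to the line containing the chord $\ell$.
Let $F\to\cG$ be the line bundle with fibers $F_\ell=\{\alpha\in V^*:\alpha|_\ell=0\}$.
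We give it the norm defined by $|\alpha|=\|\alpha\|\,d_\ell$ and the action $\gamma\alpha=\alpha\circ\gamma^{-1}$.
If $\ell$ has endpoints $x,y$, then $F_\ell=x^\perp\cap y^\perp$, so $F$ is the middle line of the Anosov splitting used in \cite{BF}.

A \emph{lamination} is a nonempty closed $\Gamma$-invariant set $\lambda\subset\cG$ of pairwise disjoint chords, its \emph{leaves}.
We use three standard facts \cite{CB}.
The leaves meet any transverse segment in a nowhere dense set.
Every lamination lies in a maximal one.
Finally, laminations form a compact metrizable space in the Hausdorff topology.
Here $\lambda^n\to\lambda$ means that each leaf of $\lambda$ is a limit of leaves of $\lambda^n$, and that leaves of $\lambda^n$ accumulate in $\cG$ only on $\lambda$.

\section{The convex hull of a coaffine representation}\label{sec: hull}

In this section we show that all equivariant surfaces over $\Omega$ have the same boundary curve, which is the limit set.

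\begin{proposition}\label{prop: boundary}
For each cocycle $Z$ there is a continuous function $f_Z$ on $\partial\Omega$, depending linearly on $Z$, such that every continuous $Z$-equivariant function on $\Omega$ extends continuously to $\overline\Omega$ with boundary values $f_Z$.
The function $f_Z$ is $Z$-equivariant.
\end{proposition}

We first treat invariant functions. Note that $\theta\ge0$, and put $\kappa=(1-\theta)/3\in(0,1)$.

\begin{lemma}\label{lem: decay}
If $w\circ\gamma=w$ for all $\gamma$ and $w$ is bounded on compact subsets of $\Omega$, then $w(v)=O(\dist(v,\partial\Omega)^\kappa)$ for $v\in\Omega$.
\end{lemma}

\begin{proof}
Let $I(v)=\{e\in V: v\pm e\in\overline C\}$. For $v\in\Omega$ these sets lie in a fixed ball.
Let $x\in\partial\Omega$ be closest to $v$, at distance $s$, and let $\xi$ be a unit linear form on $V$ that is nonnegative on $C$ and vanishes at $x$.
Then $|\xi|\le\xi(v)\le s$ on $I(v)$, so $\vol I(v)=O(s)$.

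By cocompactness, $v=r\rho(\gamma)y$ with $r>0$ and $y$ in a fixed compact subset of $\Omega$.
Then $I(v)=r\rho(\gamma)I(y)$, and $I(y)$ contains a fixed ball about $0$.
Comparing diameters and volumes gives $r\|\rho(\gamma)\|=O(1)$ and $r^3=O(s)$.
By \eqref{eqn: L} we have $e^{\varphi(\gamma)}\le\|\rho(\gamma)\|^\theta$, so
\[
w(v)=re^{\varphi(\gamma)}w(y)=O(r^{1-\theta})=O(s^\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Proposition]
Choose a smooth compactly supported $\psi:\mathbb PC\to\R$ whose $\Gamma$-translates sum to $1$, and set
\[
h(v)=-\sum_{\gamma\in\Gamma}\psi([\gamma v])\,Z(\gamma)v .
\]
This function is smooth, linear in $Z$, and $Z$-equivariant by the cocycle identity.
Its Hessian is therefore invariant, and the lemma applies to $w(v)=\max_{e\in I(v)}|D^2h_v(e,e)|$.

Fix $o\in\Omega$. The points $x_s=x+s(o-x)$, with $x\in\partial\Omega$ and $0\le s\le\frac12$, parameterize a collar of $\partial\Omega$.
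Since $s(o-x)\in I(x_s)$, we have
\[
\Big|\frac{d^2}{ds^2}h(x_s)\Big|\le s^{-2}w(x_s)=O(s^{\kappa-2}),\qquad\text{and hence}\qquad\frac{d}{ds}h(x_s)=O(s^{\kappa-1}),
\]
uniformly in $x$.
Thus $h(x_s)$ converges uniformly as $s\to0$, and $h$ extends continuously to $\overline\Omega$. Let $f_Z=h|_{\partial\Omega}$.
Any other continuous $Z$-equivariant function differs from $h$ by an invariant function, which tends to $0$ at $\partial\Omega$ by the lemma.
\end{proof}

Let $x\in\partial\Omega$ be the attracting fixed point of $\gamma\neq1$.
By equivariance, $(x,f_Z(x))$ is an eigenvector of $\eta_Z(\gamma)$ with eigenvalue $e^{\Lambda(\gamma)-\varphi(\gamma)}$.
This is the top eigenvalue of $L(\gamma)$ and exceeds $1$, so it is the top eigenvalue of $\eta_Z(\gamma)$.
The limit set of $\eta_Z$, which is the closure of the set of attracting fixed points, is thus the graph of $f_Z$ in the chart $\A\times\R\subset\RP^3$.

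For any continuous $f$ on $\partial\Omega$, the top of the convex hull of the graph of $f$ is the graph of the \emph{concave envelope}
\[
\widehat f(x)=\inf\{\alpha(x):\alpha\in V^*,\ \alpha\ge f\text{ on }\partial\Omega\},\qquad x\in\Omega.
\]
Taking envelopes commutes with composing by $\gamma$, with adding a linear form, and with positive scaling.
In particular $\widehat{f_Z}$ is $Z$-equivariant.

\section{Bending measures of concave envelopes}\label{sec: envelope}

In this section we use only that $\Omega$ is bounded and strictly convex.
Let $\cM$ be the set of positive Radon measures on $\cG$, including $0$, whose support contains no two crossing chords.
We give it the weak-$*$ topology defined by compactly supported continuous functions, which is metrizable.

\begin{definition}\label{def: bent}
A function $u:\Omega\to\R$ is \emph{bent by} $\mu\in\cM$ if, for every convex open $U\Subset\Omega$,
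\begin{equation}\label{eqn: bent}
u+\frac12\int_{\cG_U}d_\ell\,d\mu(\ell)\quad\text{is affine on }U.
\end{equation}
\end{definition}

Such a function is concave, and it is determined by $\mu$ up to an affine function.
Since $d_\ell$ is affine on $U$ when $\ell\notin\cG_U$, we may replace the integral by $\int\psi(\ell)\,d_\ell\,d\mu(\ell)$ for any bounded, compactly supported Borel function $\psi$ equal to $1$ on $\cG_U$.
It follows that \emph{every $\mu\in\cM$ bends some function}.
Indeed, for an exhaustion $U_1\subset U_2\subset\cdots$ of $\Omega$, consecutive functions $-\frac12\int_{\cG_{U_n}}d_\ell\,d\mu$ differ on the smaller set by an affine function, so they can be adjusted to patch together.

\begin{theorem}\label{thm: envelope}\mbox{}
\begin{enumerate}
\item For every continuous $f$ on $\partial\Omega$, the envelope $\widehat f$ is bent by a unique $\mu_f\in\cM$. The map $f\mapsto\mu_f$ is continuous for the uniform norm.
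\item If $u$ is bent by some $\mu\in\cM$ and extends continuously to $\overline\Omega$ with boundary values $f$, then $u=\widehat f$.
\end{enumerate}
\end{theorem}

The proof starts from a one-variable computation.
Let $k\Subset\Omega$ be an open segment, parameterized by arclength, and let $\cG(k)$ be the open set of chords meeting $k$ in exactly one point.
Write $k(t(\ell))$ for that point and $\vartheta(\ell)\in(0,\pi)$ for the angle of intersection.
Then $d_\ell(k(s))=|s-t(\ell)|\sin\vartheta(\ell)$ for $\ell\in\cG(k)$, and every other $d_\ell$ is affine on $k$.
So if $u$ is bent by $\mu$, then, as distributions,
\begin{equation}\label{eqn: second}
-(u\circ k)''=t_*\big(\sin\vartheta\cdot\mu|_{\cG(k)}\big).
\end{equation}
In particular, \emph{$u$ is affine on a chord if and only if no chord of $\supp\mu$ crosses it.}

\begin{lemma}\label{lem: unique}
A function is bent by at most one element of $\cM$.
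\end{lemma}

\begin{proof}
Suppose $u$ is bent by $\mu$ and by $\mu'$.
Then $u$ is affine on each chord of $\supp\mu'$, so no such chord crosses a chord of $\supp\mu$.
Hence, for every $k$, the map $t$ is injective on $\cG(k)\cap(\supp\mu\cup\supp\mu')$.
Now \eqref{eqn: second} gives $\mu=\mu'$ on $\cG(k)$, and these open sets cover $\cG$.
\end{proof}

\begin{lemma}\label{lem: limit}
Suppose $u_n$ is bent by $\mu_n\in\cM$ and converges pointwise to $u:\Omega\to\R$.
Then $\mu_n$ converges to some $\mu\in\cM$, and $u$ is bent by $\mu$.
\end{lemma}

\begin{proof}
By concavity, the slopes of $u_n\circ k$ lie between two difference quotients taken just beyond the ends of $k$, and these converge.
By \eqref{eqn: second}, the integrals $\int_{\cG(k)}\sin\vartheta\,d\mu_n$ are bounded.
Thus the $\mu_n$ are uniformly bounded on each compact subset of $\cG$, and every subsequence has a weak-$*$ accumulation point $\mu$.
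Along a subsequence converging to $\mu$, each chord of $\supp\mu$ is a limit of chords of $\supp\mu_n$. Since crossing is open, $\mu\in\cM$.
Writing \eqref{eqn: bent} with a continuous cutoff $\psi$ and passing to the limit shows that $u$ is bent by $\mu$.
By Lemma \ref{lem: unique} there is only one accumulation point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: envelope}]
(1) Choose finite sets $P_1\subset P_2\subset\cdots$ in $\partial\Omega$, of at least three points, with dense union.
Let $K_n$ be the convex hull of the graph of $f|_{P_n}$.
The top of this polytope is the graph of a concave piecewise affine function $u_n$ on the polygon spanned by $P_n$.
All vertices of $K_n$ lie over $\partial\Omega$, so the creases of $u_n$ are pairwise disjoint chords $\ell_j$.
If the gradient jumps across $\ell_j$ by a vector of length $c_j$, then $u_n+\frac12\sum_jc_jd_{\ell_j}$ has no creases, so it is affine.
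This identity extends $u_n$ to a function on $\Omega$ that is bent by $\sum_jc_j\delta_{\ell_j}\in\cM$.

The union of the $K_n$ is convex and dense in the convex hull $K$ of the graph of $f$, so it contains the relative interior of $K$.
That relative interior is dense in the fiber of $K$ over each point of $\Omega$.
Hence $u_n\to\widehat f$ pointwise on $\Omega$, and Lemmas \ref{lem: limit} and \ref{lem: unique} give the existence and uniqueness of $\mu_f$.
Since $|\widehat f-\widehat{f'}|\le\sup|f-f'|$, Lemma \ref{lem: limit} also gives continuity.

(2) Since $u$ is concave, a supporting affine function at $x\in\Omega$ shows that $\widehat f(x)\le u(x)$.
Conversely, let $\alpha\ge f$ on $\partial\Omega$, and suppose that $u-\alpha$ has a positive maximum.
The set where it is attained is a compact convex subset of $\Omega$. Let $x$ be an extreme point of this set.
Either $x$ lies on a chord of $\supp\mu$, or no chord of $\supp\mu$ meets a small disk about $x$.
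In both cases $u-\alpha$ is affine on an open segment through $x$, and therefore constant on it. This contradicts the choice of $x$.
So $u\le\alpha$, and hence $u\le\widehat f$.
\end{proof}

\section{Cocycles and invariant measures}\label{sec: cocycles}

We now bring back the group.
Define $J(\gamma,\ell)>0$ by $d_\ell\circ\gamma^{-1}=J(\gamma,\ell)\,d_{\gamma\ell}$, so that $\|\gamma\alpha\|=J(\gamma,\ell)\|\alpha\|$ for $\alpha\in F_\ell$.
Let $\Gamma$ act on $\cM$ by
\[
\gamma\cdot\mu=\gamma_*\big(J(\gamma,\cdot)\,\mu\big).
\]
This is the natural action on $\mu\otimes d_\ell$, regarded as a measure with values in the ray bundle $F/\pm1$.
Let $\cM^\Gamma$ be the set of fixed points.

\begin{theorem}\label{thm: cohomology}
The formula $B([Z])=\mu_{f_Z}$ defines a homeomorphism $B:H\to\cM^\Gamma$ that sends $0$ to $0$ and commutes with positive scaling.
\end{theorem}

\begin{proof}
If $u$ is bent by $\mu$, a change of variables in \eqref{eqn: bent} shows that $u\circ\gamma^{-1}$ is bent by $\gamma\cdot\mu$.
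With Lemma \ref{lem: unique}, this gives
\begin{equation}\label{eqn: invariance}
\mu\in\cM^\Gamma\iff u\circ\gamma-u\in V^*\text{ for all }\gamma\in\Gamma.
\end{equation}
In particular $\mu_{f_Z}\in\cM^\Gamma$.
Adding the coboundary of $\alpha$ to $Z$ adds $\alpha$ to $f_Z$ and to its envelope, so $B$ is well defined and $B(0)=0$.
The map $Z\mapsto f_Z$ is linear on a finite-dimensional space. Hence $B$ is positively homogeneous, and it is continuous by Theorem \ref{thm: envelope}(1).

If $B([Z])=B([Z'])$, then $\widehat{f_Z}-\widehat{f_{Z'}}$ is a linear form whose coboundary is $Z-Z'$. So $B$ is injective.

Given $\mu\in\cM^\Gamma$, choose $u$ bent by $\mu$.
By \eqref{eqn: invariance}, $Z(\gamma)=u\circ\gamma-u$ is a cocycle.
By Proposition \ref{prop: boundary}, $u$ extends continuously with boundary values $f_Z$, and by Theorem \ref{thm: envelope}(2), $u=\widehat{f_Z}$.
So $\mu=B([Z])$, and $B$ is surjective.

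Finally, suppose that $B(z_n)\to B(z)$.
If $z_n$ were unbounded, then along a subsequence $|z_n|\to\infty$ and $z_n/|z_n|\to z'\neq0$.
This would give $B(z')=\lim B(z_n)/|z_n|=0$, contradicting injectivity.
So $z_n$ is bounded, and by continuity and injectivity its only accumulation point is $z$.
\end{proof}

\begin{remark}\label{rmk: same bending}
Let $u=\widehat{f_Z}$ and $\mu=\mu_{f_Z}$, and let $x,y\in\Omega$ lie on no chord of $\supp\mu$.
The support planes over $x$ and $y$ are the graphs of $du_x,du_y\in V^*$, and \eqref{eqn: bent} gives
\[
du_x-du_y=\int_{\cG_{[x,y]}}\alpha_\ell\,d\mu(\ell),
\]
where $\alpha_\ell\in F_\ell$ has norm one and is positive at $y$.
The left side is the bending cocycle of \cite[\S3.3]{BF}, and this identity characterizes the bending measure in \cite[\S5.2]{BF}.
So $B$ records the same bending data as \cite{BF}.
\end{remark}

\section{The flat connection over a lamination}\label{sec: flat}

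The bundle $F$ has a natural connection over all of $\cG$.
In this section we restrict it to paths that run through the leaves of a lamination in order, and obtain the slithering connection.

\subsection{An integral formula for flat sections}

For $x\in\partial\Omega$, let $\Pi_x\subset V$ be the plane tangent to $\partial C$ at $x$.
The \emph{pole} of the chord with endpoints $x,y$ is the line $\Pi_x\cap\Pi_y$.
It is transverse to the span of $x$ and $y$ by strict convexity, and it depends continuously on the chord because $\partial\Omega$ is $C^1$.
Call a Lipschitz path of nonzero forms $\omega_t\in F_{\ell_t}$ \emph{parallel} if $\dot\omega_t$ vanishes on the pole of $\ell_t$ for almost every $t$.
This condition is preserved by $\Gamma$ and by bi-Lipschitz changes of parameter.

Let $\lambda$ be a lamination.
A \emph{transversal} is a compact segment $k\subset\Omega$ that meets some leaf and whose endpoints lie on no leaf.
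The sets $\lambda_k=\lambda\cap\cG_k$ are compact and open in $\lambda$, and they cover $\lambda$.

Choose affine coordinates $(x_1,x_2)$ on $\A$ in which $k=[0,1]\times\{0\}$, and let $T$ be the set of $t\in[0,1]$ such that $(t,0)$ lies on a leaf.
That leaf is the zero set of a form
\[
a_t=x_1-t-m(t)\,x_2 .
\]
The function $m$ is bounded on $T$, since $\lambda_k$ is compact.
So there is $\epsilon>0$, depending only on $k$ and a bound for $|m|$, such that the points $(t\pm\epsilon m(t),\pm\epsilon)$ lie in $\Omega$.
Disjointness of the leaves then gives $|m(t)-m(s)|\le|t-s|/\epsilon$.
Extend $m$ to $[0,1]$, linearly across the gaps of $T$ and constantly on the two end intervals. This keeps the Lipschitz constant.

Now $a_t$ vanishes on a chord $\ell_t$ for every $t\in[0,1]$.
Let $p_t$ be the vector in the pole of $\ell_t$ with $a_t(p_t)=1$.
A path $e^{-b(t)}a_t$ is parallel exactly when $\dot b(t)=\dot a_t(p_t)$ almost everywhere.
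So the parallel paths over $(\ell_t)$ are the nonzero constant multiples of
\begin{equation}\label{eqn: slither}
\omega_t=\exp\Big(-\int_0^t\dot a_s(p_s)\,ds\Big)\,a_t .
\end{equation}
Their restrictions to $T\cong\lambda_k$ are Lipschitz sections of $F$. We call them the \emph{flat sections over $k$}.

\begin{proposition}\label{prop: flat}\mbox{}
\begin{enumerate}
\item Flat sections over $k$ and $k'$ have constant ratio on $\lambda_k\cap\lambda_{k'}$. Each $\gamma\in\Gamma$ takes flat sections over $k$ to flat sections over $\gamma k$.
\item Suppose that $\lambda^n\to\lambda$ and that $k$ is a transversal to $\lambda$. Then $k$ is a transversal to $\lambda^n$ for large $n$, and the corresponding paths \eqref{eqn: slither} satisfy $\omega^n\to\omega$ uniformly on $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Between two leaves of $\lambda_k$, the path $(\ell_t)$ runs through the leaves that separate them.
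It passes from a leaf to a consecutive one through the zero sets of the positive combinations of their coherently signed defining forms.
This description does not involve $k$ and is preserved by $\Gamma$.
The parameter $t$ is a smooth function of the chord, namely its intersection with $k$.
So the parameterizations given by two transversals differ by a bi-Lipschitz change, and they have the same parallel paths.

(2) The chords through the endpoints of $k$ form a compact set that is disjoint from $\lambda$, hence from $\lambda^n$ for large $n$.
Therefore $\lambda^n_k\to\lambda_k$, and the graph of $m^n|_{T^n}$ converges to the graph of $m|_T$, in the Hausdorff sense.
In particular the $m^n$ are uniformly bounded, hence uniformly Lipschitz.
They converge to $m$ on $T$.
They also converge on each component of $[0,1]\setminus T$, since it is a limit of components of $[0,1]\setminus T^n$.
Thus $a^n\to a$ and $p^n\to p$ uniformly, while the derivatives $\dot a^n$ are bounded and converge weak-$*$ in $L^\infty$ to $\dot a$.
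The integrals in \eqref{eqn: slither} therefore converge for each $t$. They are uniformly Lipschitz in $t$, so the convergence is uniform.
\end{proof}

Part (1) says that the flat sections define a flat connection on $F|_\lambda/\Gamma$, extending the given one along leaves.
To see its holonomy, take a snug train track neighborhood of $\lambda$ in $S$, with track $\tau$.
All we need about snug neighborhoods is that a lifted tie crosses each leaf at most once, and that consecutive leaves crossing it share an endpoint.
A lifted tie thus crosses the same leaves as the segment joining its endpoints, and we identify the two.
By (1), the lines spanned by the flat sections over the ties form a flat line bundle on $\tau$.
We denote its holonomy by $\chi:\pi_1\tau\to\R^\times$, one component of $\tau$ at a time.

\subsection{Comparison with the slithering map}

The slithering sections of \cite[\S6.2]{BF} are obtained by carrying a nonzero vector along a tie $k$ of a snug neighborhood with the slithering map.
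By the defining properties of that map \cite[Proposition 5.1]{BD}, such a section $\sigma$ of $F|_{\lambda_k}$ is H\"older continuous, and its values on two leaves with a common endpoint $x$ are related by a unipotent map preserving the flag $\R x\subset\Pi_x$.

\begin{lemma}\label{lem: same}
The slithering sections over $k$ are the flat sections over $k$.
\end{lemma}

\begin{proof}
Consider consecutive leaves of $\lambda_k$, with common endpoint $x$.
The two values of $\sigma$ vanish at $x$, and the unipotent map acts trivially on $\Pi_x/\R x$. So the two values agree on $\Pi_x$.
The same holds for $\omega$: across the gap every $\ell_t$ ends at $x$, so $\dot\omega_t$ vanishes on $x$ and $p_t$, which span $\Pi_x$.

Thus $\sigma/\omega$ is a H\"older function on $\lambda_k\cong T$ with equal values at the two ends of each gap.
It extends continuously by constants across the gaps, so its image is connected.
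By Birman--Series \cite{BS}, the endpoint pairs of lifts of simple geodesics form a set of Hausdorff dimension zero.
The image of $\sigma/\omega$ therefore has dimension zero, and it is a point.
\end{proof}

\section{Affine measured laminations}\label{sec: affine}

It remains to match $\cM^\Gamma\setminus\{0\}$ with $\ML^L(S)$. This amounts to dividing by the norm of a flat section.

\subsection{The space $\ML^L(S)$}

\begin{definition}\label{def: affine}
An element of $\ML^L(S)$ consists of a lamination $\lambda$ and, for each transversal $k$ and each flat section $\omega$ over $k$, a finite positive measure $\nu_{k,\omega}$ with support $\lambda_k$, such that
\begin{enumerate}
\item[(i)] $\nu_{k,\omega}=|c|\,\nu_{k',\omega'}$ on $\lambda_k\cap\lambda_{k'}$ whenever $\omega'=c\,\omega$ there;
\item[(ii)] $\gamma_*\nu_{k,\omega}=\nu_{\gamma k,\gamma\omega}$ for all $\gamma\in\Gamma$.
\end{enumerate}
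\end{definition}

This is the definition by charts in \cite[\S7.3]{BF}, lifted to $\Omega$.
Indeed, a homotopy invariant transverse measure in a chart is a measure on the set of leaves through that chart, and (i) says that the products $\nu\otimes|\omega|$ agree.
Agreement on overlapping charts implies (i), because two transversals meeting the same leaf are joined along it by a finite chain of charts.

The weak-$*$ topology is described in \cite[\S7.4]{BF} through its convergent sequences, as follows.
A product $\nu\otimes|\omega|$ can be rewritten using the flat sections of any lamination containing its support.
We normalize flat sections to have norm one on the first leaf met by $k$, and regard the resulting measure $\nu_k$ as a measure on $k=[0,1]$.
Then $\nu^n\to\nu$ if the following holds along every subsequence on which maximal laminations $\lambda^n\supset\supp\nu^n$ converge to a lamination $\lambda$:
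\begin{equation}\label{eqn: convergence}
\supp\nu\subset\lambda,\quad\text{and}\quad\nu^n_k\to\nu_k\ \text{ weak-$*$ for every transversal $k$ to $\lambda$.}
\end{equation}
Any other continuous norm gives the same notion.
Since $k$ can be cut into arbitrarily short segments with endpoints on no leaf, it is also equivalent to ask that all the total masses converge. Over ties, these masses are the train track weights.

\begin{proposition}\label{prop: affine}
The formulas $\lambda=\supp\mu$ and $\nu_{k,\omega}=\|\omega\|^{-1}\mu|_{\lambda_k}$ define a homeomorphism $\cM^\Gamma\setminus\{0\}\to\ML^L(S)$ that commutes with positive scaling.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: flat}(1), condition (i) says exactly that the measures $\|\omega\|\,\nu_{k,\omega}$ agree on overlaps, that is, that they are the restrictions of one Radon measure $\mu$ with support $\lambda$.
Condition (ii) then says that $\gamma\cdot\mu=\mu$.
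So the map is a bijection, and it is clearly homogeneous.

Let $\mu_n,\mu$ correspond to $\nu^n,\nu$.
The space of laminations is compact, so it is enough to show that $\mu_n\to\mu$ is equivalent to \eqref{eqn: convergence} when $\supp\mu_n\subset\lambda^n$ and $\lambda^n\to\lambda$.
Either condition implies $\supp\mu\subset\lambda$, which we now assume.
For a transversal $k$ to $\lambda$ and a continuous function $\psi$ on $\cG$,
\begin{equation}\label{eqn: compare}
\int_{\cG_k}\psi\,d\mu_n=\int_0^1\psi(\ell^n_t)\,\|\omega^n_t\|\,d\nu^n_k(t),
\end{equation}
and likewise for $\mu$.
By Proposition \ref{prop: flat}(2), the integrands on the right converge uniformly to $\psi(\ell_t)\|\omega_t\|$.

Suppose \eqref{eqn: convergence} holds.
By \eqref{eqn: compare}, $\int\psi\,d\mu_n\to\int\psi\,d\mu$ if $\psi$ is supported in some $\cG_k$.
If $\psi$ has compact support disjoint from $\lambda$, both sides vanish for large $n$.
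The interiors of the $\cG_k$ cover $\lambda$, so a partition of unity gives $\mu_n\to\mu$.

Suppose $\mu_n\to\mu$.
The boundary of the compact set $\cG_k$ misses $\lambda$, so the left side of \eqref{eqn: compare} converges to $\int_{\cG_k}\psi\,d\mu$.
Taking $\psi=1$ shows that the $\nu^n_k$ have bounded mass.
Since $t\mapsto\ell_t$ is an embedding, every continuous function on $[0,1]$ has the form $\psi(\ell_t)\|\omega_t\|$. Hence $\nu^n_k\to\nu_k$.
\end{proof}

\subsection{Proof of the Main Theorem}

By \S\ref{subsec: cocycles}, the domain of $\beta_+$ is $H\setminus\{0\}$.
Theorem \ref{thm: cohomology} and Proposition \ref{prop: affine} give positively homogeneous homeomorphisms
\[
H\setminus\{0\}\longrightarrow\cM^\Gamma\setminus\{0\}\longrightarrow\ML^L(S).
\]
The composition sends $[Z]$ to the bending measure of the top of the convex hull of $\eta_Z$ (Remark \ref{rmk: same bending}), written in slithering sections (Lemma \ref{lem: same}).
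So that measure is affine, and the composition is $\beta_+$.
Since $\dim H=6g-6$, the space $\PML^L(S)\cong(H\setminus\{0\})/\R_{>0}$ is a sphere of dimension $6g-7$. \qed

\begin{remark}\label{rmk: AIET}
The two finite descriptions in \cite[Main Theorem 2]{BF} follow from (i) and (ii) as they do there.
First, cut each component of $\tau$ into a tree at finitely many stops, and choose a flat section over each tree.
The masses of the ties are positive weights that satisfy the switch conditions and change by a value of $|\chi|$ at each stop.

Second, let $\lambda$ be minimal and let $k$ be a tie.
The oriented leaves through $k$ form an ordered set $X$ made of two copies of $\lambda_k$, and we let $\nu$ be the measure equal to $\nu_k$ on each copy.
The first return map $R:X\to X$ is locally given by an element of $\Gamma$.
So $X$ splits into finitely many open and closed intervals $X_i$, each of which $R$ maps monotonically onto an interval while multiplying $\nu$ by a value $c_i$ of $|\chi|$.
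The quantile function $q:[0,\nu(X)]\to X$ pushes Lebesgue measure to $\nu$.
Map each $q^{-1}(X_i)$ affinely onto $q^{-1}(RX_i)$, with slope $c_i$ if $R$ is increasing there and $-c_i$ otherwise.
This is an affine interval exchange $\mathcal S$ with $q\circ\mathcal S=R\circ q$ almost everywhere, and reversing the orientation of leaves gives its involutive symmetry.
\end{remark}

\end{document}
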